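\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\n}{\nonumber \\}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1cm}
\begin{center}
{\Large A Super Poincar\'e Invariant 3-Algebra Model in Eleven Dimensions\\[2mm]
Containing the IIB and BFSS Matrix Models at Finite $N$}
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
We construct a zero-dimensional polynomial action with SO(1,10) super Poincar\'e symmetry on the Lorentzian 3-algebra of U($N$). It is obtained by adding a two-form matrix to the model of arXiv:0902.4102, whose own dynamical supersymmetry we show to be singular. In every spacelike vacuum the two ten-dimensional chiralities of the fermion decouple identically. Each of them gives the IIB matrix model at every finite $N$, and gives BFSS matrix theory on the loop algebra. Neither a chirality condition nor a limit is needed. We also prove that supersymmetry requires at least ten additional matrices, the number that enter our action, and that with ten it forces the decoupling, apart from one degenerate case.
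\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

BFSS matrix theory \cite{BFSS} and the IIB matrix model \cite{IKKT} are candidates for non-perturbative definitions of M-theory and string theory. Neither displays eleven-dimensional Lorentz symmetry, and it is natural to look for one SO(1,10) covariant model that contains both.

Sato \cite{Sato1,Sato2} proposed such a model by replacing the Nambu bracket of the membrane with the bracket of the Lorentzian 3-algebra \cite{Lorentzian}. His action is
\begin{equation}
S_0=-\frac{1}{12}\langle[\bX^L,\bX^M,\bX^N]^2\rangle
+\frac14\langle\bar\Psi\Gamma_{MN}[\bX^M,\bX^N,\Psi]\rangle . \label{S0}
\end{equation}
He obtained the two matrix models in a naive large $N$ limit, after deleting half of $\Psi$ by a chirality condition. Two questions were left open in \cite{Sato2}: whether the deleted fermions decouple by themselves, and whether the matrix models are reproduced beyond the planar limit. There is also a third difficulty. The variation of (\ref{S0}) under the analogue of BLG supersymmetry \cite{BLG} is cancelled in \cite{Sato2} by an implicitly defined variation of one component of $\Psi$. We will see that the defining equation has no regular solution.

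Other zero-dimensional models give up one of these aims. The supersymmetric 3-algebra models of Furuuchi and Tomino \cite{FT} are covariant, but live in four and five dimensions. Sato's later models \cite{Sato3,Sato4} are supersymmetric and give finite $N$ BFSS theory in a limit, but keep at most SO(1,2)$\times$SO(8). A covariant version was regarded in \cite{Sato3} as out of reach. The cubic $osp(1|32)$ model \cite{Smolin} is covariant and supersymmetric. Azuma, Iso, Kawai and Ohwashi \cite{AIKO} observed that its vector and two-form matrices combine into two candidates for the matrices of the IIB model, one for each chirality. The two sectors interact there, and the IIB action was not derived.\footnote{With a time parameter present from the outset, covariant forms of BFSS theory were given in \cite{Bandos,Yoneya}. A 3-algebra extension of the IIB model with ten-dimensional covariance was given in \cite{Sato5}. The use of a distinguished vector to write super Yang--Mills theory covariantly above ten dimensions goes back to \cite{Nishino}.}

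In this letter we add a two-form matrix $Z_{MN}$ to (\ref{S0}) and study
\begin{equation}
S=\tr\Big(-\frac{w}{4}G_{MN}G^{MN}-\frac{w}{12}H_{LMN}H^{LMN}
+\frac12\bar\Psi\Gamma^{MN}v_M[X_N,\Psi]+\frac12\bar\Psi\Gamma^M[A_M,\Psi]\Big). \label{S}
\end{equation}
Here $v^M$ is the component of $\bX^M$ called $X_0^M$ in \cite{Sato2}, $A_N=v^MZ_{MN}$, and $G$, $H$ are defined in (\ref{GH}). The normalization is $w=1$ or $w=1/v^2$. The first choice is polynomial, the second reduces to (\ref{S0}) at $Z=0$, and for spacelike $v$ they differ by a rescaling of fields. We prove the following.
\begin{itemize}
\item[(A)] The action has 32 dynamical and 32 kinematical supersymmetries. Their sums generate the eleven-dimensional supertranslation algebra, up to gauge transformations and the fermion equation of motion. For $w=1$ the transformations and their closure are polynomial and hold for all $v$, including $v=0$.
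\item[(B)] For spacelike $v$ and every $N$, the action is the sum of two independent IIB actions, one for each chirality. On the loop algebra it is the sum of two U($N$) BFSS actions.
\item[(C)] In the class of extensions of (\ref{S0}) defined in section 4, supersymmetry requires at least ten new bosonic matrices. If there are ten, either the action is a sum of two IIB actions, or the fermions couple only to matrices on which supersymmetry acts trivially.
\end{itemize}
The idea of pairing a vector with a two-form is taken from \cite{AIKO}. What is new is the action (\ref{S}) and the properties (A)--(C).

\section{Action and Supersymmetry}

The Lorentzian 3-algebra has generators $T^{-1}$, $T^0$ and $T^i\in u(N)$. The element $T^{-1}$ is central, and
\begin{equation}
[T^0,T^i,T^j]=[T^i,T^j]=f^{ij}{}_kT^k,\qquad [T^i,T^j,T^k]=f^{ijk}T^{-1}.
\end{equation}
The non-zero inner products are $\langle T^{-1},T^0\rangle=-1$ and $\langle T^i,T^j\rangle=h^{ij}$. We take $f^{ij}{}_k$ real and $h^{ij}$ positive, write $\tr(xy)=h^{ij}x_iy_j$, and denote the $u(1)$ generator by $\one$.

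The space-time metric is mostly plus, $\{\Gamma_M,\Gamma_N\}=2\eta_{MN}$, and $\hat v=v_M\Gamma^M$. Anticommuting Majorana spinors obey $\bar\chi\Gamma^{M_1\cdots M_k}\psi=\pm\bar\psi\Gamma^{M_1\cdots M_k}\chi$, with $+$ for $k=0,3$ and $-$ for $k=1,2$. Factors of $i$ are absorbed in the bar and in the supersymmetry parameters.

The fields are $\bX^M=v^MT^0+X^M$, $Z_{MN}=-Z_{NM}$ and a 32-component Majorana spinor $\Psi$, with $X^M$, $Z_{MN}$ and $\Psi$ valued in $u(N)$. Components along $T^{-1}$ never enter the action and are omitted. We also omit the $T^0$ component $\Psi_0$ of the fermion. This restriction is covariant, and it holds in all vacua of \cite{Sato2}. With $A_N=v^MZ_{MN}$ we define
\begin{align}
K_{LMN}&=[\bX_L,\bX_M,\bX_N]=v_L[X_M,X_N]+\text{cyclic},\n
H_{LMN}&=[\bX_L,\bX_M,A_N]+\text{cyclic}
=v_L\big([A_M,X_N]-[A_N,X_M]\big)+\text{cyclic},\n
G_{MN}&=[A_M,A_N]+v^LK_{LMN}. \label{GH}
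\end{align}
The fermionic part of (\ref{S}) is $\frac12\tr\,\bar\Psi[\cY,\Psi]$, where
\begin{equation}
\cY=\Gamma^{MN}v_MX_N+\Gamma^MA_M .
\end{equation}
At $Z=0$ we have $H=0$ and $G^2=\frac13v^2K^2$, so that (\ref{S}) with $w=1/v^2$ becomes (\ref{S0}).

We first list the symmetries and then prove them. Lorentz invariance is manifest. The gauge transformations are
\begin{align}
\delta X_M&=[X_M,\Lambda]+[A_M,\tilde\Lambda]+v_M\Omega,\n
\delta Z_{MN}&=[Z_{MN},\Lambda]+v_M[X_N,\tilde\Lambda]-v_N[X_M,\tilde\Lambda]
+v^L\Omega_{LMN}+c_{MN}\one,\n
\delta\Psi&=[\Psi,\Lambda]-\hat v[\Psi,\tilde\Lambda], \label{gauge}
\end{align}
where $\Lambda$, $\tilde\Lambda$, $\Omega$ and the three-form $\Omega_{LMN}$ lie in $su(N)$. The parameters $\Lambda$ and $\Omega$ are the usual ones of the 3-algebra. Since $\one$ drops out of commutators, the action is also invariant under translations and kinematical supersymmetry,
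\begin{equation}
\delta X^M=c^M\one,\qquad\qquad \delta_1(\ep)\Psi=\ep\,\one . \label{shifts}
\end{equation}
The dynamical supersymmetry has an unconstrained Majorana parameter. It leaves $v$ fixed and acts as
\begin{align}
\delta_2(\ep)X_M&=\bar\ep\Gamma_M\Psi,\qquad
\delta_2(\ep)Z_{MN}=\bar\ep\Gamma_{MN}\Psi,\n
\delta_2(\ep)\Psi&=-w\,\hat v\Big(\frac12\Gamma^{MN}G_{MN}-\frac16\Gamma^{LMN}H_{LMN}\Big)\ep . \label{susy}
\end{align}
For $w=1/v^2$ and $Z=0$ the last line is $-\frac16\Gamma^{LMN}K_{LMN}\ep$. Thus (\ref{susy}) extends the BLG-type rule that fails for (\ref{S0}).

To prove invariance, we begin with spacelike $v$ and choose the frame $v^M=\rho\,\delta^M_{10}$ with $\rho>0$. Let $\mu,\nu=0,\dots,9$ and $s=\pm$. We set
\begin{equation}
P_s=\frac{1+s\Gamma_{10}}{2},\qquad \psi_s=P_s\Psi,\qquad \ep_s=P_s\ep,\qquad
Y^s_\mu=A_\mu-s\rho X_\mu . \label{Y}
\end{equation}
In this frame $A_{10}=0$ and $A_\mu=\rho Z_{10\,\mu}$. Hence $Y^+_\mu$ and $Y^-_\mu$ are twenty independent matrices. Up to permutations of indices, the only non-zero components of $G$ and $H$ are
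\begin{equation}
G_{\mu\nu}=[A_\mu,A_\nu]+\rho^2[X_\mu,X_\nu],\qquad
H_{10\,\mu\nu}=\rho\big([A_\mu,X_\nu]+[X_\mu,A_\nu]\big).
\end{equation}
Together with $\Gamma^{M\nu}v_M=-\rho\,\Gamma^\nu\Gamma_{10}$, this gives
\begin{equation}
F^s_{\mu\nu}\equiv[Y^s_\mu,Y^s_\nu]=G_{\mu\nu}-sH_{10\,\mu\nu},\qquad
\cY P_s=\Gamma^\mu Y^s_\mu P_s . \label{F}
\end{equation}
We have $\sum_s(F^s)^2=2G^2+\frac23H^2$ and $\bar\psi_s\Gamma^\mu\psi_{-s}=0$. Therefore
\begin{equation}
S=I_\kappa(Y^+,\psi_+)+I_\kappa(Y^-,\psi_-),\qquad \kappa=\frac w2, \label{split}
\end{equation}
where
\begin{equation}
I_\kappa(Y,\psi)=\tr\Big(-\frac\kappa4[Y_\mu,Y_\nu][Y^\mu,Y^\nu]
+\frac12\bar\psi\Gamma^\mu[Y_\mu,\psi]\Big) \label{IIB}
\end{equation}
is the action of the IIB matrix model.

The transformation (\ref{gauge}) acts on $(Y^s,\psi_s)$ as an ordinary gauge transformation with parameter $\Lambda-s\rho\tilde\Lambda$, together with a shift of $Y^s$ by a multiple of $\one$. It therefore preserves (\ref{split}). For (\ref{susy}) we find
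\begin{equation}
\delta_2Y^s_\mu=-\rho\,\bar\ep\Gamma_\mu(\Gamma_{10}+s)\Psi,\qquad
\delta_2\psi_s=-\frac{w s\rho}{2}\Gamma^{\mu\nu}F^s_{\mu\nu}\ep_s .
\end{equation}
With $\eta_s=-2s\rho\,\ep_s$ this reads
\begin{equation}
\delta_2Y^s_\mu=\bar\eta_s\Gamma_\mu\psi_s,\qquad
\delta_2\psi_s=\frac\kappa2\Gamma^{\mu\nu}F^s_{\mu\nu}\eta_s , \label{IIBsusy}
\end{equation}
which is the standard supersymmetry of (\ref{IIB}) \cite{BSS,IKKT}.

We recall the check in order to fix the normalization. Drop the label $s$ and write $D_\mu=[Y_\mu,\,\cdot\,]$. The bosonic term of (\ref{IIB}) varies into $\kappa\,\tr(D_\mu F^{\mu\nu}\,\bar\eta\Gamma_\nu\psi)$. The variation of $\psi$ gives $\frac\kappa2\tr(\bar\psi\Gamma^\lambda\Gamma^{\mu\nu}\eta\,D_\lambda F_{\mu\nu})$. Its three-gamma part vanishes by the Jacobi identity, and its one-gamma part cancels the bosonic variation. The term cubic in $\psi$ vanishes by the identity
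\begin{equation}
\Gamma^\nu\chi_1(\bar\chi_2\Gamma_\nu\chi_3)+\text{cyclic}=0 \label{Fierz}
\end{equation}
for three spinors of equal chirality.

The variations of $S$ under (\ref{gauge}) and (\ref{susy}) are polynomials in the fields and in $w$. We have shown that they vanish on the open set $v^2>0$. They therefore vanish for all $v$ if $w=1$, and for all $v^2\neq0$ if $w=1/v^2$.\footnote{In covariant terms, the cubic variations of the two Yukawa couplings in (\ref{S}) cancel by the supermembrane identity $(C\Gamma_{MN})_{(\alpha\beta}(C\Gamma^N)_{\gamma\delta)}=0$ \cite{BST}, contracted with $v^M$. The action (\ref{S0}) supplies only one of the two terms that this identity relates.}

Next we compute the algebra. In one sector let $\zeta^\mu=\bar\eta'\Gamma^\mu\eta$. Applying (\ref{IIBsusy}) twice gives
\begin{align}
[\delta_2,\delta_2']Y_\mu&=[Y_\mu,\,2\kappa\zeta^\nu Y_\nu],\n
[\delta_2,\delta_2']\psi&=\kappa\,\Gamma^{\mu\nu}\eta'(\bar\eta\Gamma_\nu D_\mu\psi)-(\eta\leftrightarrow\eta')\n
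&=[\psi,\,2\kappa\zeta^\nu Y_\nu]
+\kappa\big(\zeta^\nu\Gamma_\nu+\eta\bar\eta'-\eta'\bar\eta\big)\Gamma^\mu D_\mu\psi . \label{close10}
\end{align}
The last step uses $\Gamma^{\mu\nu}=\Gamma^\mu\Gamma^\nu-\eta^{\mu\nu}$ and (\ref{Fierz}). The gauge parameter in sector $s$ is $4w\rho^2\,\bar\ep'_s\Gamma^\nu\ep_sY^s_\nu$. By (\ref{F}) it equals $\Lambda-s\rho\tilde\Lambda$, where
\begin{equation}
\Lambda=2wv^2\,\bar\ep'\cY\ep,\qquad \tilde\Lambda=-2w\,\bar\ep'\cY\hat v\ep . \label{params}
\end{equation}
We now add the two sectors, using $\Gamma^\mu[Y^s_\mu,\psi_s]=P_{-s}[\cY,\Psi]$, $\bar\ep_s=\bar\ep P_{-s}$ and $2\rho P_s=\rho+s\hat v$. Odd powers of $\rho$ cancel, and we obtain
\begin{align}
[\delta_2(\ep),\delta_2(\ep')]\Psi&=[\Psi,\Lambda]-\hat v[\Psi,\tilde\Lambda]+w\,\mathcal M\,[\cY,\Psi],\n
\mathcal M&=v^2(\bar\ep'\Gamma^M\ep)\Gamma_M-(\bar\ep'\hat v\ep)\hat v
-(\bar\ep'\Gamma^{MK}\ep)v_K\Gamma_{ML}v^L+v^2R-\hat vR\hat v, \label{close11}
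\end{align}
with $R=\ep\bar\ep'-\ep'\bar\ep$. The equation of motion of $\Psi$ is $[\cY,\Psi]=0$. Equation (\ref{close11}) is $w$ times a polynomial identity, so it too extends beyond spacelike $v$.

On the bosons, subtract from the commutator the transformation (\ref{gauge}) with parameters (\ref{params}). Call the remainders $wr_M$ for $X_M$ and $wr_{MN}$ for $Z_{MN}$. Both $r_M$ and $r_{MN}$ are polynomials, and they lie in $su(N)$ because they are sums of commutators. By (\ref{close10}) they do not change $Y^\pm$. Hence $v_{[M}r_{N]}=0$ and $v^Mr_{MN}=0$ for spacelike $v$, and thus identically. Exactness of the Koszul complex of the variables $v^M$ then gives
\begin{equation}
r_M=v_M\Omega,\qquad r_{MN}=v^L\Omega_{LMN}
\end{equation}
with polynomial $\Omega$ and $\Omega_{LMN}$. Two dynamical supersymmetries therefore commute, up to a gauge transformation and the fermion equation of motion.

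Finally, two kinematical supersymmetries commute. The commutator $[\delta_1(\ep),\delta_2(\ep')]$ shifts $X^M$ by $\bar\ep'\Gamma^M\ep\,\one$, leaves $\Psi$ fixed, and is a gauge transformation on $Z_{MN}$. For $Q(\ep)=\delta_1(\ep)+\delta_2(\ep)$ we conclude that
\begin{equation}
[Q(\ep),Q(\ep')]=\text{translation by } c^M=2\,\bar\ep'\Gamma^M\ep , \label{algebra}
\end{equation}
again up to (\ref{gauge}) and the fermion equation of motion. Translations commute with $Q$, and $Q$ is a Lorentz spinor. None of the eleven translations is a gauge transformation, since (\ref{gauge}) fixes the $u(1)$ part of $X^M$. This proves (A).

\section{IIB Matrix Model and BFSS Matrix Theory at Finite $N$}

Take $v$ spacelike. Configurations with $\Psi=0$ and diagonal $X$, $Z$ have $G=H=0$, so they preserve all 32 dynamical supersymmetries. They include the backgrounds of \cite{Sato2}. We do not need to expand around them, because (\ref{split}) holds for arbitrary matrices.

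The identity (\ref{split}) carries over to the matrix integral. The variables $X_{10}$, $Z_{\mu\nu}$ and all $u(1)$ parts are absent from the action, and we omit their integrals as usual. The map $(X_\mu,Z_{10\,\mu})\to(Y^+_\mu,Y^-_\mu)$ is linear, with a Jacobian that depends only on $\rho$. In Euclidean signature the bosonic part of $S$ is non-positive and the weight is $e^S$. For observables $O_s$ of $(Y^s,\psi_s)$ we get
\begin{equation}
\int dX\,dZ\,d\Psi\;O_+O_-\,e^{S}
=J(\rho)\prod_{s=\pm}\int dY^sd\psi_s\;O_s\,e^{I_\kappa(Y^s,\psi_s)} \label{integral}
\end{equation}
whenever the integrals on the right converge absolutely after the fermions are integrated out. The SU($N$) partition function of the IIB model converges for every $N$ \cite{AW}, and its value, computed in \cite{MNS}, is non-zero. Dividing by the partition function gives
\begin{equation}
\langle O_+O_-\rangle=\langle O_+\rangle_{\rm IIB}\,\langle O_-\rangle_{\rm IIB}. \label{factor}
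\end{equation}
Setting $O_-=1$, we recover every convergent correlation function of the IIB model at every $N$. In Lorentzian signature the same factorization holds with any regulator that treats the two sectors separately.

It is not necessary to freeze $v$. In terms of $\kappa^{1/4}Y^s$ and $\kappa^{-1/8}\psi_s$, the action (\ref{split}) does not depend on $\rho$. Normalized Euclidean correlators of SO(10) invariant functions of these variables are therefore the same for all $v\neq0$. An average over $v$ with any normalized weight leaves them unchanged.

The action (\ref{S0}) behaves differently, even in the planar limit. Consider the Gaussian fluctuations around $X_\mu=\mathrm{diag}(p^1_\mu,\dots,p^N_\mu)$. For each pair $i<j$, bosons and ghosts contribute $((p^i-p^j)^2)^{-8}$, and one chirality contributes $((p^i-p^j)^2)^{8}$ \cite{IKKT}. The second chirality in (\ref{S0}) thus leaves an uncancelled term of order $N^2$ in the one-loop effective action. In (\ref{S}) it is cancelled by the second set of bosons.

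To obtain BFSS theory we use the loop algebra form of matrix compactification \cite{Taylor,HMS}. We replace $u(N)$ by the Lie algebra of operators $c^a\partial_a+x(\sigma)$. Here $a=0,\dots,d-1$, the $c^a$ are constants, and $x$ is a smooth $u(N)$-valued function on the torus $T^d$. We take
\begin{equation}
X_a=-\frac1\rho\,\partial_a+x_a(\sigma),
\end{equation}
and let all other matrices be functions of $\sigma$. Every commutator is then a function, so (\ref{S}) is defined with $\tr$ replaced by $\int d^d\sigma\,\tr$.

The derivation of (\ref{split}) used only the bilinearity and antisymmetry of the bracket, and it still applies. Now $Y^s_a=s\,\partial_a+A_a-s\rho x_a$. After the change of integration variable $\sigma\to-\sigma$ in the term with $s=-$, each term of (\ref{split}) is the maximally supersymmetric U($N$) Yang--Mills action in $d$ dimensions. For $d=1$, with $i,j=1,\dots,9$ and $D_\tau$ the covariant derivative of the sector in question,
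\begin{equation}
S=\sum_{s=\pm}\int d\tau\,\tr\Big(\frac\kappa2(D_\tau Y^s_i)^2-\frac\kappa4[Y^s_i,Y^s_j]^2
+\frac12\bar\psi_s\Gamma^0D_\tau\psi_s+\frac12\bar\psi_s\Gamma^i[Y^s_i,\psi_s]\Big).
\end{equation}
These are two independent copies of BFSS matrix theory. The algebra is infinite dimensional, but $N$ is finite and no large $N$ reduction is used. This proves (B).

The model also contains the SO(1,2)$\times$SO(8) model of \cite{Sato3,Sato4} on the Lorentzian 3-algebra. Let $\alpha,\beta=0,1,2$ and $I,J=3,\dots,10$. The action is invariant under $(v,X,Z)\to(-v,-X,-Z)$. We combine this map with the rotation that reverses the eight directions $I$ and acts on spinors as $\Gamma_{012}$. The fixed points of the product satisfy
\begin{equation}
v_\alpha=X_\alpha=0,\qquad Z_{\alpha\beta}=Z_{IJ}=0,\qquad \Gamma_{012}\Psi=\Psi ,
\end{equation}
and form a consistent truncation. For $w=1/v^2$ and $i,j=3,\dots,9$, the action on them is
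\begin{equation}
\tr\Big(-\frac{1}{4\rho^2}[A_\alpha,A_\beta]^2-\frac12[A_\alpha,X_i]^2-\frac{\rho^2}{4}[X_i,X_j]^2
+\frac12\bar\Psi\Gamma^\alpha[A_\alpha,\Psi]+\frac\rho2\bar\Psi\Gamma^{10\,i}[X_i,\Psi]\Big).
\end{equation}
This is eq.~(2.9) of \cite{Sato4} with $\psi_0=0$ and $a_\alpha=-A_\alpha$, after its auxiliary field $b_\alpha$ is eliminated in the gauge $x^{10}=0$.

\section{Minimality and Uniqueness}

We now ask how far the construction is forced. Let $N\geq2$ and $v^M=\rho\,\delta^M_{10}$. We keep the $su(N)$ parts of the fields and discard the pure gauge matrix $X_{10}$. By an extension of (\ref{S0}) we mean an SU($N$)$\times$SO(1,9) invariant action
\begin{equation}
S'=V(X,\phi)+\frac12\tr\Big(\bar\Psi\Gamma^{MN}v_M[X_N,\Psi]+\bar\Psi M_r[\phi^r,\Psi]\Big). \label{ext}
\end{equation}
The $\phi^r$, $r=1,\dots,m$, are adjoint bosons in any representation of SO(1,9). The $M_r$ are constant spinor matrices, and $V$ is any quartic form that reduces to the bosonic part of $S_0$ at $\phi=0$. We call the extension supersymmetric if it is invariant, for all 32 components of $\ep$, under an SO(1,9) covariant transformation
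\begin{equation}
\delta X_\mu=\bar\ep\Gamma_\mu\Psi,\qquad \delta\phi^r=\bar\ep\,U^r\Psi,\qquad
\delta\Psi=\mathcal F\ep . \label{extsusy}
\end{equation}
Here the $U^r$ are constant, and $\mathcal F$ is a linear combination of commutators of two bosons, with constant spinor matrices as coefficients. Our model is of this type with $\phi_\mu=A_\mu$ and $m=10$.\footnote{Give the bosons weight 2 and $\Psi$ weight 3. Terms of higher weight may be added to (\ref{ext}) and (\ref{extsusy}). The part of $\delta S'$ of lowest weight must still vanish by itself, so the conclusions below hold for the leading terms.}

First we show that $m\geq10$. The terms of $\delta S'$ cubic in $\Psi$ come from varying the bosons in the Yukawa couplings. We evaluate them on $\Psi=\lambda\Theta$, where $\lambda$ is a commuting spinor and $\Theta=\theta_1T^1+\theta_2T^2+\theta_3T^3$ has Grassmann coefficients and lies in an $su(2)$ subalgebra. The common factor $\tr(\Theta[\Theta,\Theta])$ is a non-zero multiple of $\theta_1\theta_2\theta_3$. With $\lambda_s=P_s\lambda$, $q_s^\mu=\bar\lambda_s\Gamma^\mu\lambda_s$ and $u_r=\bar\lambda M_r\lambda$, invariance requires
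\begin{equation}
-\rho\,(q_+^\mu-q_-^\mu)\,\bar\ep\Gamma_\mu\lambda+u_r\,\bar\ep\,U^r\lambda=0 . \label{cubic}
\end{equation}
The identity (\ref{Fierz}) says that $q_s^\mu\Gamma_\mu\lambda_s=0$. Taking $\ep=\ep_+$, we see that
\begin{equation}
q_-^\mu\Gamma_\mu\lambda_+=0\quad\text{whenever all } u_r(\lambda)=0 . \label{necessary}
\end{equation}

The $u_r$ span a subrepresentation, of dimension at most $m$, of the quadratic forms in $\lambda$. These decompose under SO(1,9) as
\begin{equation}
\mathbf{1}+\mathbf{10}+\mathbf{10}+\mathbf{45}+\mathbf{126}+\mathbf{126}'+\mathbf{210}. \label{decomp}
\end{equation}
Suppose that every $u_r$ is a multiple of the singlet $\bar\lambda_-\lambda_+$. Choose $\lambda_-$ with $q_-\neq0$. On the 16-dimensional space of $\lambda_+$, the kernel of $q_-^\mu\Gamma_\mu$ has dimension at most 8, while the singlet vanishes on a subspace of dimension 15. This contradicts (\ref{necessary}). The span of the $u_r$ must therefore contain a non-trivial summand of (\ref{decomp}), and $m\geq10$.

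The case $m=0$ shows that the cubic variation of (\ref{S0}) does not vanish. In \cite{Sato2} the variation $\delta_0S$ is to be cancelled by choosing $\delta\Psi_0$ such that
\begin{equation}
\delta\bar\Psi_0\;\frac12\tr\big(\Gamma_{MN}\Psi[X^M,X^N]\big)=-\delta_0S .
\end{equation}
At $X=0$ and $\Psi_0=0$ the left side vanishes, while the right side is this non-zero cubic. No solution $\delta\Psi_0$ is regular there.

Now let $m=10$. The $u_r$ then span a $\mathbf{10}$, so $\phi$ is a vector and $u^\mu=x_+q_+^\mu+x_-q_-^\mu$ for some constants $x_\pm$. The Yukawa term becomes
\begin{equation}
\frac12\sum_s\tr\,\bar\psi_s\Gamma^\mu[Y^s_\mu,\psi_s],\qquad Y^s_\mu=x_s\phi_\mu-s\rho X_\mu .
\end{equation}
Covariance gives $\delta Y^s_\mu=\sum_{s'}t_{ss'}\,\bar\ep_{s'}\Gamma_\mu\psi_{s'}$ with constants $t_{ss'}$. Equation (\ref{cubic}) reduces to
\begin{equation}
t_{+-}\,q_+^\mu\,\bar\ep_-\Gamma_\mu\lambda_-+t_{-+}\,q_-^\mu\,\bar\ep_+\Gamma_\mu\lambda_+=0 ,
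\end{equation}
so $t_{+-}=t_{-+}=0$. If $x_++x_-=0$, then $Y^-=-Y^+$ and all $t_{ss'}$ vanish. This is the degenerate case in (C), where the fermions couple only to invariant matrices.

Otherwise $Y^+$ and $Y^-$ are independent variables. Both $t_{++}$ and $t_{--}$ are non-zero, because $X$ is a combination of $Y^\pm$ and $\delta X$ contains both chiralities. Take $\ep=\ep_+$ and put $\eta=t_{++}\ep_+$. The most general covariant rule of the form (\ref{extsusy}) is
\begin{equation}
\delta\psi_+=\Big\{\Gamma^{\mu\nu}\big(k_1F^+_{\mu\nu}+k_2[Y^+_\mu,Y^-_\nu]+k_3F^-_{\mu\nu}\big)
+k_4[Y^+_\mu,Y^{-\mu}]\Big\}\eta ,
\end{equation}
where $F^s_{\mu\nu}=[Y^s_\mu,Y^s_\nu]$. The terms of $\delta S'$ linear in $\psi_+$ cancel only if
\begin{equation}
\Gamma^\lambda[Y^+_\lambda,\delta\psi_+]=\Gamma_\nu\eta\,\frac{\partial V}{\partial Y^+_\nu}. \label{linear}
\end{equation}
The three-gamma part of the left side is
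\begin{equation}
\Gamma^{\lambda\mu\nu}\Big(\frac{k_2}{2}[F^+_{\lambda\mu},Y^-_\nu]+k_3[Y^+_\lambda,F^-_{\mu\nu}]\Big)\eta ,
\end{equation}
and it must vanish by itself. Its two terms have different degrees in $Y^-$, and neither vanishes identically on $su(2)$. Hence $k_2=k_3=0$. The one-gamma part of (\ref{linear}) now reads
\begin{equation}
\frac{\partial V}{\partial Y^+_\nu}=2k_1[Y^+_\mu,F^{+\mu\nu}]+k_4\big[Y^{+\nu},[Y^+_\mu,Y^{-\mu}]\big].
\end{equation}
We contract with $Y^+_\nu$. The $k_4$ term drops out, leaving
\begin{equation}
\tr\Big(Y^+_\nu\frac{\partial V}{\partial Y^+_\nu}\Big)=-2k_1\,\tr\,(F^+)^2 .
\end{equation}
By Euler's theorem, $V+\frac12k_1\tr(F^+)^2$ does not depend on $Y^+$. The same argument with $\ep_-$ shows that it is a multiple of $\tr(F^-)^2$. Therefore
\begin{equation}
S'=I_{\kappa_+}(Y^+,\psi_+)+I_{\kappa_-}(Y^-,\psi_-),\qquad \kappa_++\kappa_-=\frac1{\rho^2},
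\end{equation}
where the last relation follows by setting $\phi=0$. This proves (C).

One might hope instead for a covariant action from which $\psi_-$ is simply absent. This is impossible for an action that is polynomial in covariant matrices, with coefficients rational in $v$. If $\partial S/\partial\psi_-=0$ at $v^M=\rho\,\delta^M_{10}$ for all $\rho>0$, rationality implies the same for $\rho<0$. A rotation by $\pi$ in the $(9,10)$ plane reverses $\rho$ and exchanges the chiralities. So $\partial S/\partial\psi_+=0$ as well, and the action does not contain $\Psi$ at all.

\section{Conclusion and Discussion}

We have completed the covariant 3-algebra action of \cite{Sato2} by a two-form matrix. The resulting model has a polynomial form with SO(1,10) super Poincar\'e symmetry, in the same on-shell sense in which the IIB model has its supersymmetry. In the completed model both questions of \cite{Sato2} have exact answers. The opposite chirality decouples identically, and the IIB and BFSS models appear at every finite $N$. Ten new matrices are necessary, and with ten the decoupling follows from supersymmetry outside one degenerate case.

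We do not claim that the model defines M-theory. Its Lorentz group acts on $v$ and is broken to SO(1,9) in a spacelike vacuum, where the dynamics is exactly that of the two decoupled sectors. In particular, our results do not establish the hidden eleven-dimensional Lorentz symmetry of a single BFSS theory, or describe longitudinal momentum transfer.

The polynomial model is also defined for timelike and null $v$, and the symmetry algebra holds there. For timelike $v$ the parameter $\rho$ is imaginary and the two sectors are complex conjugates. For null $v$ the variables (\ref{Y}) degenerate. The quantum theory in these vacua remains to be studied, as does the extension to other metric 3-algebras.

\end{document}
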